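\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title{On the order of the volume bound in the lifting principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ru}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
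Chen and Ding proved that a $3$-fold of general type with volume at least $86$ has birational $m$-canonical map for all $m\geq5$. We extend this to every dimension $n$ and every $m\geq 2$, with a bound of optimal order in $n$. If the volume exceeds $m^{2^{n+5}}$, the $m$-canonical map can fail to be birational only because of the fibers of a fibration. For $n\geq m$, this bound cannot be lowered to $2^{2^{n-m+1}}$. In the stable range $m\geq r_{n-1}$ the behavior is different: for infinitely many $n$, the number $86$ can be replaced by $2^{-2^{(n-3)/2}}$. For $n=3$ and $n=4$ we obtain the values $18$ and $2000^4$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\bC$. Write $\varphi_m=\varphi_{m,X}$ for the $m$-canonical map of a variety $X$ of general type. By Hacon--McKernan \cite{HM06}, Takayama \cite{Tak06} and Tsuji \cite{Tsu06}, there is a least integer $r_n$ such that $\varphi_m$ is birational for every $n$-fold of general type and every $m\geq r_n$. One has $r_1=3$, $r_2=5$ \cite{Bom73} and $r_3\geq27$ \cite{IF00}.

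The \textit{lifting principle} says that $r_{n-1}$ already suffices for $n$-folds of large volume. It is due to Todorov \cite{Tod07} for $n=3$, and to Chen--Jiang \cite{CJ17}, Chen--Liu \cite{CL24} and Wang \cite{Wan25} in higher dimensions. Let $N_n\geq 0$ be the least number such that $\Vol(X)>N_n$ implies the birationality of $\varphi_{m,X}$ for all $m\geq r_{n-1}$.

\begin{question}[{\cite[Question 1.1]{CD25}}]
How large is $N_n$?
\end{question}

The bound $N_3\leq4355^3$ of \cite{Tod07} was lowered to $12^3$ by Chen \cite{Che12} and to $86$ by Chen--Ding \cite{CD25}. The proofs in \cite{CJ17,CL24,Wan25} pass through birational boundedness and give no value for $N_n$. We prove the following.

\begin{thm}\label{main}
Let $X$ be an $n$-fold of general type, $n\geq3$. Then $\varphi_{m,X}$ is birational for all $m\geq r_{n-1}$ in each of the following cases:
\begin{enumerate}
\item $n=3$ and $\Vol(X)\geq18$, or $n=4$ and $\Vol(X)>2000^4$;
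\item $\Vol(X)>(2r_{n-1})^{2^{n+5}}$;
\item $\Vol(X)>r_{n-1}^{-n/2}$, and $n$ belongs to a certain infinite set which contains arbitrarily long runs of consecutive integers.
\end{enumerate}
For the integers $n$ in \textup{(3)} we have $N_n<2^{-2^{(n-3)/2}}$.
\end{thm}

So, in infinitely many dimensions, the theorem of Chen--Ding holds with a doubly exponentially \emph{small} constant. We do not know whether (3) holds for all large $n$; see Problem \ref{problem}. The constants in (1) are not claimed to be optimal.

We also remove the condition $m\geq r_{n-1}$. If $F$ is a general fiber of a rational fibration on $X$ and $\varphi_{m,F}$ is not birational, then neither is $\varphi_{m,X}$. Let $V(n,m)$ be the least volume bound above which this is the only way for $\varphi_{m,X}$ to be non-birational. For instance, Reider's theorem on the bicanonical map \cite{Rei88} says that $V(2,2)\leq9$. The finiteness of $V(n,m)$ follows from \cite{CL24,Wan25}. We determine its order of growth.

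\begin{thm}\label{order}
Let $n,m\geq2$ be integers.
\begin{enumerate}
\item Let $X$ be an $n$-fold of general type with $\Vol(X)>m^{2^{n+5}}$. Then $\varphi_{m,X}$ is birational if and only if $\varphi_{m,F}$ is birational for a general fiber $F$ of every rational fibration on $X$.
\item If $n\geq m$, this equivalence fails for some $n$-fold with $\Vol(X)>2^{2^{n-m+1}}$.
\end{enumerate}
Hence, for fixed $m$ and all $n\geq m$, the number $\log V(n,m)$ lies between two positive multiples of $2^n$. For example,
$$2^{2^{n-1}}<V(n,2)\leq2^{2^{n+5}}.$$
\end{thm}

Let us outline the proofs. The general plan, which is to find a fibration and lift pluricanonical forms from its fibers, is that of \cite{CJ17,CL24,Wan25}. The fibration comes from the differentiation method of Ein--K\"uchle--Lazarsfeld \cite{EKL95}, as in Hwang--Keum \cite{HK03}, and we refine it repeatedly, as in Lacini \cite{Lac}. The inequality of Ambro--Ito \cite{AI20} between the volume and the successive minima keeps the loss in each step small.

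To lift forms from a fiber $F$, we must bound the singularities of pluricanonical divisors on $F$. The exponent $2^n$ requires a bound which is nearly linear in $\Vol(F)$. Following an idea of Fujino--Mori \cite{FM00}, we read the denominator of the relevant threshold from a monodromy eigenvalue. We bound the rank of the local system by representing cohomology classes by forms with poles of bounded order, in the spirit of Griffiths' description for hypersurfaces. Theorem \ref{main}(3) uses in addition the varieties of small volume of Esser--Totaro--Wang \cite{ETW23}.

Section 2 contains conventions and a lifting lemma. Section 3 constructs the fibration, and Section 4 treats its fibers. The theorems are proved in Section 5.

\section{Preliminaries}

\subsection{Notations and conventions}\label{conv}
By \cite{BCHM} we may assume that $X$ is a canonical model. Thus $X$ has canonical singularities, $K_X$ is ample, and $\Vol(X)=K_X^n$. A \textit{rational fibration} is a dominant map $f:X\dashrightarrow Y$ with irreducible general fiber and $0<\dim Y<n$. We write $F$ for a fiber on a resolution of $X$ and $f$, and $V$ for its image in $X$. Taking products with curves shows that $r_k\leq r_{k+1}$. Every $k$-fold of general type has volume at least $r_k^{-k}$.

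Fix a countable algebraically closed field $\Bbbk\subset\bC$ over which the given data are defined. A point is \textit{very general} if it lies on no proper subvariety defined over $\Bbbk$. Any two very general points are conjugate under $\Aut(\bC/\Bbbk)$. A subvariety of $X$ through a very general point is of general type, and very general points of $X$ are dense in it. A rational map defined over $\Bbbk$ is birational onto its image if it is injective on very general points. We will use the following remark.

\begin{itemize}
\item[$(*)$] Suppose that each very general point $x$ is assigned a subvariety $V(x)\ni x$, compatibly with $\Aut(\bC/\Bbbk)$, and that $V(y)=V(x)$ for a dense set of very general $y\in V(x)$. Then $V(x)$ is defined over $\Bbbk(x)$. So $x\mapsto[V(x)]$ is a rational map to a Chow variety, and the $V(x)$ are its very general fibers.
\end{itemize}

An effective $\bQ$-divisor $D$ has \textit{cost} $\delta$ if $D\sim_\bQ\delta K_X$. A subvariety $V$ through a very general point is an \textit{exceptional center} of $(X,D)$ if the pair is lc at the generic point of $V$, exactly one lc place has center containing $V$, and that center is $V$. We use tie-breaking in the following form (cf. \cite[\S6]{Kol97}). Let $D_0\leq D_1$ be effective and proportional to $K_X$. Suppose that, at the generic point of $V$, $(X,D_0)$ is klt and $(X,D_1)$ is lc with $V$ as an lc center. Then $V$ is an exceptional center for some $D\geq D_0$ whose cost is arbitrarily close to that of $D_1$.

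Let $F_0$ be a canonical model and $v=\ord_E$ a divisorial valuation over it. We write $A(v)\geq1$ for its log discrepancy, $v(s)=v(\dv s)$ for $s\in H^0(qK_{F_0})$, and
$$\wdt(v)=\sup\{v(\Delta)\mid 0\leq\Delta\sim_\bQ K_{F_0}\}.$$

\subsection{Technical preparation}
The first lemma is a form of Kawamata's subadjunction \cite{Kaw98}.

\begin{lem}\label{subadj}
Let $V$ be an exceptional center of $(X,D)$ of dimension $k\geq1$, where $D$ has cost $\delta$. Let $F_0$ be the canonical model of $V$, and choose the divisor $K_X$ so that its support does not contain $V$. For a sufficiently high smooth model $\nu:F'\to V$, with $\sigma:F'\to F_0$ and $L=\nu^*K_X$, there are $\bQ$-divisors $\Theta\geq0$ and $M$ nef with the following properties.
\begin{enumerate}
\item $(1+\delta)L\sim_\bQ\sigma^*K_{F_0}+\Theta+M$. In particular $\Vol(V)\leq(1+\delta)^kK_X^k\cdot V$.
\item Let $m>1+\delta$ be an integer, and let $\psi\in\bC(V)^*$ be such that all coefficients of $\dv\psi+mL-\Theta+K_{F'/F_0}$ exceed $-1$. Then $\psi$ extends to a section of $mK_X$ which vanishes at every smooth point of $X\setminus V$ where $(X,D)$ is not klt.
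\end{enumerate}
\end{lem}

\begin{proof}
Take a log resolution $\mu:W\to X$ of $D$ and $K_X$, and write $K_W+S+\Gamma=\mu^*(K_X+D)$, where $S$ is the lc place over $V$. Put $\Gamma_S=\Gamma|_S$, and let $g:S\to\bar V$ be the map to the normalization of $V$. The horizontal components of $\Gamma_S$ have coefficients less than $1$. By relative vanishing, the ideal $\mu_*\OO_W(\ru{-\Gamma})$ surjects onto $\mu_*\OO_S(\ru{-\Gamma_S})$. Hence
\begin{equation}\label{rank}
g_*\OO_S(\ru{-\Gamma_S})\subset\OO_{\bar V},
\end{equation}
and $g$ is a klt-trivial fibration.

The discriminant $B$ on a model $F'$ is defined as follows. For a prime divisor $P\subset F'$,
\begin{equation}\label{disc}
1-\operatorname{coeff}_PB=\min_E a(E)/e_E,
\end{equation}
where $E$ runs over the divisors over $S$ with $\ord_E|_{\bC(V)}=e_E\ord_P$, $e_E>0$, and $a(E)$ is the log discrepancy for $(S,\Gamma_S)$. By \cite{Kaw98} and \cite[Theorem 0.2]{Amb04}, on a high model we have $(1+\delta)L\sim_\bQ K_{F'}+B+M$ with $M$ nef. We may assume that every vertical prime divisor of $S$ induces a prime divisor of $F'$, because only finitely many of them fail to do so on $\bar V$.

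Suppose that a prime divisor $P\subset\bar V$ has negative coefficient in $B$. Then $\ru{-\Gamma_S}\geq g^*P$ over the generic point of $P$, contrary to \eqref{rank}. So $\Theta=B+K_{F'/F_0}$ has effective push-forward to $\bar V$. Moreover $-\Theta\sim_\bQ\sigma^*K_{F_0}+M-(1+\delta)L$ is nef over $\bar V$. The negativity lemma gives $\Theta\geq0$, which proves (1).

For (2), put $N=\ru{m\mu^*K_X-\Gamma}$. Then $N-S=K_W+\ru{\mu^*((m-1)K_X-D)}$, so $H^0(N)\to H^0(N|_S)$ is surjective by Kawamata--Viehweg vanishing. By \eqref{disc} and the hypothesis on $\psi$, all coefficients of $\dv g^*\psi+(m\mu^*K_X-\Gamma)|_S$ exceed $-1$. Thus $g^*\psi\in H^0(N|_S)$. A lift to $H^0(N)$ is a section of $mK_X$, since $\mu_*N\leq mK_X$. A non-klt point outside $V$ lies in the image of a component of $\Gamma$ with coefficient at least $1$, which gives the vanishing.
\end{proof}

The next lemma is a quantitative version of the extension theorem of \cite{CL24}.

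\begin{lem}\label{lift}
In Lemma \ref{subadj}, assume that $V$ is a very general fiber of a rational fibration and that $m>1+\delta$. Let $0\neq\omega\in H^0(mK_{F_0})$ satisfy
$$m\delta\wdt(v)<A(v)+v(\omega)\quad\text{for all divisorial valuations }v.$$
Then $\omega$ extends to a section of $mK_X$ which vanishes at every smooth point of $X\setminus V$ where $(X,D)$ is not klt.
\end{lem}

\begin{proof}
Let $\pi:X'\to X$ resolve $X$ and the fibration. Since $K_{X'}\geq\pi^*K_X$ and $K_{X'}|_F=K_F$, the induced canonical divisor satisfies $K_{F'}\geq L$. By the negativity lemma, $Z=\sigma^*K_{F_0}-L$ is effective. Lemma \ref{subadj}(1) now reads
$$\delta\sigma^*K_{F_0}\sim_\bQ(1+\delta)Z+\Theta+M.$$
Let $P\subset F'$ be a prime divisor and $v=\ord_P$. Since $M+\varepsilon\sigma^*K_{F_0}$ is big for all $\varepsilon>0$, the coefficient of $P$ in $Z+\Theta$ is at most $\delta\wdt(v)$. If $\psi$ is the rational function representing $\omega$, the coefficient of $P$ in $\dv\psi+mL-\Theta+K_{F'/F_0}$ is
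$$v(\omega)-\operatorname{coeff}_P(mZ+\Theta)+A(v)-1>-1.$$
So Lemma \ref{subadj}(2) applies.
\end{proof}

\section{The birationality of $\varphi_{m,X}$ (Part I: finding a fibration)}

\subsection{Set-up for the base loci}
Let $Y$ be a projective variety of dimension $e$, not necessarily normal, and $L$ an ample $\bQ$-line bundle on $Y$. For a very general point $x$ and $t>0$, let $B_t(x)$ be the common zero locus of all $s\in H^0(qL)$ with $\ord_xs>qt$, where $q$ varies. The number $d(t)=\dim_xB_t(x)$ is independent of $x$ and nondecreasing in $t$. The theorem of Ambro--Ito \cite[Theorem 3.6]{AI20} gives:
\begin{equation}\label{AI}
\text{if $d(t_i)\geq i$ for $i=1,\dots,e$, then}\quad L^e\leq e!\,t_1\cdots t_e.
\end{equation}

We recall the differentiation lemma of \cite{EKL95} in the form we need.

\begin{lem}\label{diff}
If $x,y$ are very general and $y\in B_t(x)$, then $\ord_ys\geq\ord_xs-qt$ for all nonzero $s\in H^0(qL)$.
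\end{lem}

\begin{proof}
Put $j=\ord_xs$. Over a smooth affine open set $U$ defined over $\Bbbk$, the spaces $\{s'\mid\ord_us'\geq j\}$, $u\in U$, form a vector bundle. Choose a section $\tilde s(u,\cdot)$ of it with $\tilde s(x,\cdot)=s$. Let $Z\subset U\times Y$ be the closure of the set of conjugates of $(x,y)$.

A derivative of $\tilde s$ in $u$ of order less than $j-qt$ vanishes to order greater than $qt$ along the diagonal. Hence it vanishes on $Z$. Since $Z$ dominates $Y$, the $u$-directions span the normal space of $Z$ at a general point. So $\tilde s$ has order at least $j-qt$ along $Z$, and in particular at $(x,y)$.
\end{proof}

\begin{lem}\label{gap}
Let $t_1,\dots,t_e$ be positive rational numbers with $t_{i+1}\geq4t_i$ and $L^e>e!\,t_1\cdots t_e$. Then there is $0\leq k<e$ such that, with $\mu=t_{k+1}/4$:
\begin{enumerate}
\item $B_{2\mu}(x)$ has a unique component $V(x)$ through $x$, and $\dim V(x)=k$;
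\item the assignment $x\mapsto V(x)$ satisfies the hypothesis of $(*)$;
\item every $s\in H^0(qL)$ with $\ord_xs>2q\mu$ has order at least $q\mu$ along $V(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{AI} there is a least $k$ with $d(t_{k+1})\leq k$. Then $d(t)=k$ for $\mu\leq t\leq4\mu$. Let $V$ be a $k$-dimensional component of $B_\mu(x)$ through $x$. It is also a component of $B_{2\mu}(x)$ and of $B_{4\mu}(x)$.

Let $y\in V$ be a very general point of $Y$ lying on no other component of $B_{4\mu}(x)$. Lemma \ref{diff} gives $B_{2\mu}(y)\subset B_{4\mu}(x)$. As $d(2\mu)=k$, the only component of $B_{2\mu}(y)$ through $y$ is $V$. Since $x$ and $y$ are conjugate, (1) and (2) follow. Finally (3) follows from Lemma \ref{diff} and $V\subset B_\mu(x)$.
\end{proof}

\subsection{Fibers as exceptional centers}
The following lemma is a variant of an estimate of Helmke \cite{Hel97}.

\begin{lem}\label{helmke}
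Let $V\subset Y\subset X$ be subvarieties, with $X$ smooth at the generic point $\eta$ of $V$. Let $\fm$ and $I$ be the ideals of $V$ and $Y$ in $\OO_{X,\eta}$, and let $\fb\subset I+\fm^j$ be an ideal. Suppose that $D\geq0$ and that $(X,D,\fb^c)$ is lc at $\eta$. Suppose also that either $Y=X$, or $(X,D)$ has an lc center $Z$ with $V\subset Z\subset Y$. Then $cj\leq\dim Y$.
\end{lem}

\begin{proof}
If $Y=X$, blow up $V$. Otherwise, for $0<\varepsilon<1$ the multiplier ideal $\mathcal J((1-\varepsilon)D,(I+\fm^j)^{(1-\varepsilon)c})$ is trivial at $\eta$. By the summation formula \cite{JM08}, it equals
$$\sum_{\alpha+\beta=(1-\varepsilon)c}\mathcal J\big((1-\varepsilon)D,I^\alpha\fm^{j\beta}\big),$$
so one summand is trivial. Testing this summand on an lc place over $Z$ shows that $\alpha=O(\varepsilon)$. Letting $\varepsilon\to0$, we see that $(X,D,\fm^{cj})$ is lc at $\eta$.

Put $e=\dim Z-\dim V$ and suppose $cj>e$. For general $h_1,\dots,h_e\in\fm$, set $D'=D+\sum\dv h_i$. Then $(X,D',\fm^{cj-e})$ is lc at $\eta$. But $V$ is a component of $Z\cap\{h_1=\dots=h_e=0\}$, an intersection of lc centers of $(X,D')$. So $V$ is an lc center of $(X,D')$, a contradiction.
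\end{proof}

We call a rational fibration \textit{$\delta$-separated} if, for any two distinct very general fibers, there is a divisor $D$ of cost less than $\delta$ such that one fiber is an exceptional center of $(X,D)$ and the other lies in the non-klt locus.

\begin{prop}\label{fib}
Let $T_0,\dots,T_{n-1}$ be positive rational numbers with $T_{k+1}\geq4T_k$, and put
$$U_k=(4k)^{2k}T_0\cdots T_{k-1}\qquad(1\leq k\leq n).$$
Assume that $\Vol(X)>U_n$ and that $\varphi_{m,X}$ is not birational for some $m\geq1+1/T_0$. Then, for some $1\leq k<n$, there is a $(1/T_k)$-separated rational fibration on $X$ whose fiber $F$ has dimension $k$ and satisfies
$$\Vol(F)<(1+1/T_k)^kU_k.$$
\end{prop}

\begin{proof}
\textbf{Step 1} - a chain of fibers.

We construct $X=V_0\supset V_1\supset\dots\supset V_a$ through a very general point $x$, of dimensions $k_0>k_1>\dots>k_a$. Suppose that $V_{i-1}$ is the fiber through $x$ of a rational map defined over $\Bbbk$, that $k_{i-1}\geq1$, and that $K_X^{k_{i-1}}\cdot V_{i-1}>U_{k_{i-1}}$. The point $x$ is very general on $V_{i-1}$ over the algebraic closure of the field of definition of $V_{i-1}$. Apply Lemma \ref{gap} to $V_{i-1}$, with $L=K_X|_{V_{i-1}}$ and $t_{j+1}=16k_{i-1}T_j$. This gives $V_i$, together with the number $\mu_i=4k_{i-1}T_{k_i}$. The construction commutes with $\Aut(\bC/\Bbbk)$, so $V_i$ is again a fiber of a rational map on $X$, by $(*)$.

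The process stops at some $V=V_a$ of dimension $k<n$, where either $k=0$ or $K_X^k\cdot V\leq U_k$. Let $\eta$ be the generic point of $V$.

\medskip
\textbf{Step 2} - if $D_0$ has cost $\delta_0$ and $(X,D_0)$ is klt at $\eta$, then $V$ is an exceptional center for some $D\geq D_0$ of cost less than $\delta_0+1/(2T_k)$.

Fix $q$ large and divisible. Let $\Lambda_i$ be the space of sections of $qK_X$ whose restriction to $V_{i-1}$ has order greater than $2q\mu_i$ at $x$, and let $\fb_i$ be its base ideal. By Lemma \ref{gap} and the ampleness of $K_X$, the zero locus of $\fb_i$ near $x$ is $V_i$. Since $V_{i-1}$ is smooth at $x$, we also have $\fb_i\subset I_{V_{i-1}}+\fm_\eta^{q\mu_i}$ at $\eta$.

Given $D_{i-1}$, let $c_i\geq0$ be the largest number such that $(X,D_{i-1},\fb_i^{c_i/q})$ is lc at $\eta$. Put $D_i=D_{i-1}+(c_i/q)H_i$, where $H_i$ is the average of many general members of $\Lambda_i$. Then $(X,D_i)$ is lc at $\eta$ and has an lc center between $V$ and $V_i$. By Lemma \ref{helmke}, $c_i\leq k_{i-1}/\mu_i=1/(4T_{k_i})$. Thus $V$ is an lc center of $(X,D_a)$ and $\sum c_i\leq1/(3T_k)$. Tie-breaking finishes this step.

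\medskip
\textbf{Step 3} - two fibers.

Let $V\neq V'$ be very general fibers. Apply Step 2 to $V$ with $D_0=0$. If the resulting pair is klt at the generic point of $V'$, apply Step 2 again, to $V'$ and this divisor. In both cases we get a divisor of cost less than $1/T_k$ for which one fiber is an exceptional center and the other lies in the non-klt locus.

If $k=0$, Nadel vanishing shows that $|mK_X|$ separates very general points, contrary to the assumption. So $k\geq1$, and Lemma \ref{subadj}(1) bounds $\Vol(F)$.
\end{proof}

\section{The birationality of $\varphi_{m,X}$ (Part II: lifting from the fibers)}

\subsection{Two lemmas on holomorphic forms}
For a smooth projective $j$-fold $G$, let $\tau(G)$ be the dimension of the smallest subspace of $H^j(G,\bQ)$ whose complexification contains $H^{j,0}(G)$. It is a birational invariant, and it equals $1$ for a point.

\begin{lem}\label{tau}
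Let $G$ be of general type with $j\geq1$, and let $H$ be a big divisor with $|H|$ base point free. Then
$$\tau(G)\leq h^0\big(G,(2j+2)(K_G+(j+1)H)\big).$$
\end{lem}

\begin{proof}
Choose a general $B\in|(2j+2)H|$, and let $(G_0,\frac12B_0)$ be the log canonical model of $(G,\frac12B)$ \cite{BCHM}. This pair is klt. Choose $s_0,\dots,s_j\in H^0(H)$ such that the functions $x_i=s_i/s_0$ are algebraically independent. On the smooth locus of $G_0$, the Jacobian $J=s_0^{j+1}dx_1\wedge\dots\wedge dx_j$ is a regular section of $K_{G_0}+(j+1)H_0$, where $H_0$ is the transform of $H$. Its divisor $R\sim_\bQ K_{G_0}+\frac12B_0$ is ample.

By Cramer's rule, the vector field $\partial/\partial x_i$ has poles bounded by $R$. So it maps $\OO(aR)$ into $\OO((a+2)R)$ for $a\geq0$. Therefore the analytic sheaves
$$\mathcal C^p=\bigoplus_{|I|=p}\OO_{G_0}((2p+2)R)\,dx_I\qquad(0\leq p\leq j)$$
form a complex under exterior differentiation, and there is a natural map $\bC\to\mathcal C^\bullet$. On a small Zariski open set $U$ this is the de Rham resolution. By Kawamata--Viehweg vanishing, no $\mathcal C^p$ has higher cohomology. So the restriction $H^j(G_0,\bC)\to H^j(U,\bC)$ factors through $\mathbb H^j(\mathcal C^\bullet)$, which is a quotient of $H^0((2j+2)R)$. The dimension of the last space is the right-hand side in the statement. It remains to show that the restriction has rank at least $\tau(G)$.

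Let $G'\to G_0$ be a resolution which is an isomorphism over $U$. The image $Q$ of $H^j(G_0,\bQ)$ in $H^j(G',\bQ)$ is a Hodge substructure. Since $G_0$ has rational singularities, $H^j(G_0,\bC)$ surjects onto $H^j(\OO_{G_0})=H^j(\OO_{G'})$ \cite[Chapter 12]{Kol95}. Hence $Q_\bC$ contains $H^{0,j}$ and $H^{j,0}$. The kernel of $Q\to H^j(U,\bQ)$ is a Hodge substructure with no $(j,0)$-part. A complementary Hodge substructure contains $H^{j,0}$ and injects into $H^j(U,\bQ)$.
\end{proof}

The proof of the next lemma adapts that of \cite[Theorem 3.1]{FM00}. We write $\phi$ for Euler's function.

\begin{lem}\label{mono}
Let $g:W\to C$ be a fibration from a smooth projective $k$-fold onto a curve, with very general fiber $G$. Let $\alpha\neq0$ be a holomorphic $k$-form on $W$, and $z$ a local parameter at $p\in C$. Put
$$\lambda=\inf_E\frac{1+\ord_E\alpha}{\ord_Ez},$$
where $E$ runs over the divisors over $W$ which map to $p$. Then $\lambda$ is a positive rational number, and its denominator $b$ satisfies $\phi(b)\leq\tau(G)$.
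\end{lem}

\begin{proof}
The infimum is attained on a log resolution of $\dv\alpha+g^*p$. It is unchanged when $W$ is replaced by a generically finite cover.

Work over a small punctured disc around $p$. The rational $(k-1)$-cycles on which the periods of all holomorphic $(k-1)$-forms of the fibers vanish identically form a local system. Let $\mathbb V\subset R^{k-1}g_*\bQ$ be its annihilator. There are only countably many rational cycles, so $\mathbb V$ has rank $\tau(G)$. The relative form $\theta=\alpha/d\log z$ is a section of $\mathbb V\otimes\OO$.

Make a base change $z=u^N$ such that $N\lambda$ is an integer and the monodromy becomes unipotent, and resolve the total space. The direct image of the relative canonical sheaf is then a subbundle of Deligne's canonical extension \cite[Theorem 2.6]{Kol86}. The section $u^{-i}\theta$ belongs to it if and only if $u^{1-i}\alpha$ is holomorphic, that is, if and only if $i\leq N\lambda$.

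So $u^{-N\lambda}\theta$ gives a nonzero vector in the central fiber of the canonical extension of $\mathbb V$. A generator of the deck group multiplies this vector by a primitive $b$-th root of unity. The deck group acts on that fiber through the semisimple part of the monodromy of $\mathbb V$, whose characteristic polynomial is rational. Hence $\phi(b)\leq\operatorname{rank}\mathbb V$.
\end{proof}

\subsection{Singularities of pluricanonical divisors}
For a $k$-fold $F$ of general type and $m\geq2$, set
$$w(F,m)=(k+1)(4k^2+4k+2)^{k-1}m^{k+1}\Vol(F).$$

\begin{prop}\label{width}
Let $F$ be a canonical model of dimension $k\geq1$ with $\varphi_{m,F}$ birational, and put $w=w(F,m)$. For every nonzero $\omega\in H^0(mK_F)$ and every divisorial valuation $v$,
$$(m-1)\wdt(v)\leq w(4+\log_4w)\big(A(v)+v(\omega)\big).$$
\end{prop}

\begin{proof}
\textbf{Step 1} - reduction to bounded degree.

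Let $0\leq\Delta\sim_\bQ K_F$ and let $0<c<m-1$ be rational. Take a log resolution $\mu:F'\to F$ of $\Delta$ and $K_F$ which extracts $v$ and on which the moving part $H$ of $|mK_F|$ is free. Put $N=K_{F'}+\ru{\mu^*((m-1)K_F-c\Delta)}$. By Kawamata--Viehweg vanishing, $h^0(N+iH)$ is a polynomial of degree $k$ in $i\geq0$. It cannot vanish at all of $i=0,\dots,k$, so $h^0(N+kH)>0$. This gives a nonzero $s\in H^0((k+1)mK_F)$ with $c\,v(\Delta)<A(v)+v(s)$.

Put $h=s/\omega^{k+1}$, so that $v(s)=(k+1)v(\omega)+v(h)$. We have $k+1\leq w$, because $m^k\Vol(F)\geq1$. So it suffices to prove
\begin{equation}\label{goal}
v(h)\leq w(3+\log_4w)\big(A(v)+v(\omega)/m\big).
\end{equation}
We may assume that $v(h)>0$. Then $h$ is not constant.

\medskip
\textbf{Step 2} - a cyclic cover.

Let $\rho:\tilde F\to F$ be the normal irreducible cover, of degree at most $m$, on which $\omega$ has an $m$-th root $\alpha$. Let $W$ be a resolution of $\tilde F$ which dominates $F'$ and on which $h$ is a morphism. Then $\alpha$ is a holomorphic $k$-form on $W$. Let $W\to C\to\bP^1$ be the Stein factorization of $h$. Write $e=\deg(C/\bP^1)$, and let $G$ be a very general fiber of $W\to C$. We claim that
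\begin{equation}\label{etau}
e\,\tau(G)\leq w.
\end{equation}

For $k=1$ this is the inequality $\deg h\leq2m^2\Vol(F)$. Let $j=k-1\geq1$. Denote by $G^\nu$ the normalization of the image of $G$ in $\tilde F$, and by $\ell$ the pull-back of $K_F$ to $G^\nu$. The image of $G$ is one of $e$ components, all of the same degree and of multiplicity one, of a general divisor $P=\rho^*\dv(s-t\omega^{k+1})$. Hence
$$e\,\ell^j\leq(k+1)m^2\Vol(F).$$
By the Hurwitz formula, $\rho^*(K_F+\frac{m-1}m\dv\omega)=K_{\tilde F}+\Xi$ with $\Xi\geq0$. Adjunction for $K_{\tilde F}+\Xi+P$ shows that $(k+2)m\ell-K_{G^\nu}$ is $\bQ$-effective. The difference between $m\ell$ and the push-forward of $H|_G$ is also $\bQ$-effective. Therefore the divisor
$$\Sigma=2k(K_G+kH|_G)+H|_G$$
has volume at most $((2k+1)^2m)^j\ell^j$.

The system $|\Sigma|$ contains $|H|_G|$ plus a multiple of a Jacobian divisor, so it is generically finite. The degree of its image is at least $h^0(\Sigma)-j$ and at most the volume of $\Sigma$. By Lemma \ref{tau} and $m^j\ell^j\geq1$,
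$$\tau(G)\leq h^0(\Sigma)\leq((2k+1)^2m)^j\ell^j+j\leq\big((4k^2+4k+2)m\big)^j\ell^j.$$
This proves \eqref{etau}.

\medskip
\textbf{Step 3} - conclusion.

Choose a divisor $E$ over $W$ with $\ord_E|_{\bC(F)}=av$, $a>0$. Then $1+\ord_E\alpha=a(A(v)+v(\omega)/m)$. Since $v(h)>0$, the divisor $E$ maps to a point $p\in C$. In the notation of Lemma \ref{mono} we have $\lambda\geq1/b$, so
$$a\,v(h)\leq e\ord_Ez\leq eb\,(1+\ord_E\alpha).$$
If $b$ has $i$ distinct prime factors, then $b/\phi(b)\leq i+1$ and $\phi(b)\geq4^{i-2}$. Thus $b\leq\phi(b)(3+\log_4\phi(b))$. Lemma \ref{mono} and \eqref{etau} give $eb\leq w(3+\log_4w)$, and \eqref{goal} follows.
\end{proof}

\begin{cor}\label{crit}
Suppose that $X$ has a $\delta$-separated rational fibration whose general fiber $F$ has birational $\varphi_{m,F}$. Put $w=w(F,m)$. If
$$\frac m{m-1}\,\delta\,w(4+\log_4w)\leq1,$$
then $\varphi_{m,X}$ is birational.
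\end{cor}

\begin{proof}
By Proposition \ref{width}, Lemma \ref{lift} applies to all $m$-canonical forms on a fiber which is an exceptional center for a divisor of cost less than $\delta$. By conjugation, every very general fiber is such a center.

Let $x\neq y$ be very general points. If they lie on the same fiber $F$, they are very general on $F$. So $|mK_F|$ separates them, and hence so does $|mK_X|$. Otherwise, after exchanging $x$ and $y$, we may assume that the fiber through $x$ is an exceptional center of a pair which is not klt at $y$. A form which is nonzero at $x$ then lifts to a section vanishing at $y$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{order}}

For the fiber given by Proposition \ref{fib}, we have
\begin{equation}\label{wbound}
w(F,m)\leq m(320k^4m)^k\,T_0\cdots T_{k-1}\qquad\text{whenever }T_k\geq1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{order}(1)]
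Pluricanonical forms on $X$ restrict to pluricanonical forms on a general fiber, which gives one implication. For the other, define
$$T_0=1,\qquad T_k=m^{2(k+3)^2}T_0\cdots T_{k-1}.$$
Write $T_0\cdots T_{k-1}=m^{b_k}$. Then $b_1=0$ and $b_{k+1}=2b_k+2(k+3)^2$, so
$$b_k\leq2^k\sum_{i\geq1}(i+3)^22^{-i}=27\cdot2^k.$$
As $(4n)^{2n}\leq2^{5\cdot2^n}$, we get $U_n\leq m^{2^{n+5}}$.

Suppose that $\varphi_{m,X}$ is not birational, and take the fibration of Proposition \ref{fib}. Since $4\log_2k\leq2k+1$, inequality \eqref{wbound} gives $w\leq m^{2k^2+11k+1+b_k}\leq m^{2^{k+6}}$. Therefore $2(4+\log_4w)\leq m^{k+7}$ and $2w(4+\log_4w)\leq T_k$. By Corollary \ref{crit}, $\varphi_{m,F}$ is not birational.
\end{proof}

Theorem \ref{order}(2) is proved in Example \ref{ex} below.

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Put $r=r_{n-1}$. By multiplying sections, it suffices to treat $r\leq m<2r$. For these $m$, every variety of general type of dimension less than $n$ has birational $\varphi_m$. So (2) follows from Theorem \ref{order}(1).

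For (3), recall from \cite{ETW23} that for every large $j$ there is a $j$-fold of general type with volume less than $2^{-2^{j/2}}$. Hence
\begin{equation}\label{etw}
\log_2r_j>2^{j/2}/j.
\end{equation}
We take $n$ so large that $2(640n^4)^n\leq r$ and $8+6\cdot2^n\log_4r\leq r$. We first show that, for $1\leq l<n$,
\begin{equation}\label{window}
2\prod_{k=1}^l(32k^2r_k)^{l+1-k}\leq r\quad\Longrightarrow\quad N_n\leq r^{3\cdot2^{n-l}-n}.
\end{equation}

Write $u_k=r^kT_0\cdots T_{k-1}$, and define
$$T_0=\frac2r,\qquad T_k=32k^2r_kT_{k-1}\quad(1\leq k\leq l),\qquad T_k=r^3u_k\quad(k>l).$$
The hypothesis of \eqref{window} gives $T_l\leq1$ and $u_{l+1}\leq2^lr\leq r^2$. For $k>l$ we have $r^4u_{k+1}=(r^4u_k)^2$. Hence $r^4u_n\leq r^{3\cdot2^{n-l}}$ and $U_n\leq r^{3\cdot2^{n-l}-n}$.

Suppose that $\Vol(X)>U_n$ and that $\varphi_{m,X}$ is not birational. Take the fibration of Proposition \ref{fib}. If $k\leq l$, then
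$$\Vol(F)<(2/T_k)^k(16k^2T_{k-1})^k=r_k^{-k},$$
which is impossible. If $k>l$, then \eqref{wbound} gives $w\leq2r(640k^4)^ku_k\leq r^2u_k\leq r^{3\cdot2^n}$. So $2w(4+\log_4w)\leq r^3u_k=T_k$, contrary to Corollary \ref{crit}. This proves \eqref{window}.

By \eqref{etw}, the sequence $(3/4)^j\log r_j$ is unbounded. So there are infinitely many $j$ such that $\log r_k\leq(3/4)^{j-k}\log r_j$ for all $k\leq j$. For such a $j$ and $l=j-10$,
$$\sum_{k\leq l}(l+1-k)\log r_k\leq16(3/4)^{10}\log r_j<0.91\log r_j.$$
If $j$ is large, then $2(32j^2)^{j^2}\leq r_j^{0.09}$ by \eqref{etw}. So the hypothesis of \eqref{window} holds for every $n>j$. For $j<n\leq j+\log_2j-13$ we have $3\cdot2^{n-l}<n/2$, and hence $N_n\leq r_{n-1}^{-n/2}$. By \eqref{etw}, this is less than $2^{-2^{(n-3)/2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose that $|mK_X|$ does not separate two very general points $x\neq y$. We call $V$ a \textit{$\delta$-center} if, possibly after exchanging $x$ and $y$, there is a divisor $D$ of cost less than $\delta$ such that $(X,D)$ is not klt at $y$, is lc at $x$, and has a unique lc place whose center contains $x$, this center being $V$. We use the following standard facts; see \cite[\S6]{Kol97} and \cite[\S2.3]{HMX13}.
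\begin{itemize}
\item A $\delta$-center exists for every $\delta>n(2/\Vol(X))^{1/n}$.
\item A $\delta$-center $V$ of dimension $k>0$ yields a $\delta'$-center of smaller dimension, where $\delta'=\delta+k\big(2/(K_X^k\cdot V)\big)^{1/k}$.
\item By Nadel vanishing, there is no $(m-1)$-center of dimension $0$.
\end{itemize}
By Lemma \ref{subadj}(1), the second operation multiplies $1+\delta$ by at most $2$ for a curve, and by at most $1+2\sqrt2$ for a surface.

Below, $\pi:X'\to X$ is a suitable resolution and $L=\pi^*K_X$. Note that conjugate divisors on $X'$ are algebraically equivalent.

\medskip
\textbf{Case I} - $n=3$ and $m\geq5$.

Irregular $3$-folds of general type have birational $\varphi_m$ for $m\geq5$ \cite{CCCJ}, so we may assume $q(X)=0$. There is a $\frac{13}9$-center $V$, and it is a surface because $2(1+\frac{13}9)<5$. As in \cite{CD25}, $V$ moves in a linear pencil, since $q(X)=0$. So we get a fibration $X'\to\bP^1$, with very general fiber $F$, such that
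$$\delta:=\inf\{t\mid tL-F\text{ is big}\}<13/9.$$
Siu's inequality \cite[Theorem 2.2.15]{Laz04} gives $L^2\cdot F\geq\delta\Vol(X)/3\geq6\delta$.

Take a rational $\delta'$ slightly larger than $\delta$, and write $\delta'L\sim_\bQ F+R$ with $R\geq0$. We may assume that $L$ and $R$ are supported on a simple normal crossing divisor. Put $Q_i=((m-1)L-iR)|_F$ for $i=1,2$, so that $Q_i\equiv(m-1-i\delta')L|_F$. By Kawamata--Viehweg vanishing, sections of $K_F+\ru{Q_i}$ on $i$ general fibers extend simultaneously to sections of $mK_{X'}$. Hence it suffices to show that $|K_F+\ru{Q_1}|$ is birational and that $|K_F+\ru{Q_2}|\neq\varnothing$. Indeed, the second statement gives $|mK_{X'}-F|\neq\varnothing$.

By Ma\c sek \cite{Mas99} and Langer \cite{Lan01}, the first statement holds if $Q_1^2>8$ and
$$Q_1\cdot C>\frac4{1+\sqrt{1-8/Q_1^2}}$$
for all curves $C$ through very general points of $F$. The second holds if $Q_2^2>4$. To see this, choose an effective divisor $\bQ$-linearly equivalent to $cQ_2$, $c<1$, which is lc with a unique lc place $S$ near a very general point. By Kawamata--Viehweg vanishing, sections lift from $S$ as in Lemma \ref{subadj}. If $S$ lies over the point, the divisor induced on $S$ is effective. Otherwise $g(S)\geq2$ and this divisor has degree greater than $2g(S)-2$.

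Let $\sigma:F\to F_0$ be the minimal model. Then $L^2\cdot F\leq K_{F_0}^2$. By Lemma \ref{subadj}(1), $(1+\delta)L|_F-\sigma^*K_{F_0}$ is pseudo-effective. We check the required strict inequalities at $\delta'=\delta$.

If $\delta<1/4$, then $(4-\delta)/(1+\delta)>3$. So $Q_1^2>9$ and $Q_1\cdot C>3$, and similarly $Q_2^2>7$. This suffices.

If $\delta\geq1/4$, then $K_{F_0}^2\geq2$. The Hodge index theorem and $g(C)\geq2$ give $\sigma^*K_{F_0}\cdot C\geq2$. Therefore
$$Q_1^2\geq6\delta(4-\delta)^2,\qquad Q_1\cdot C\geq\frac{2(4-\delta)}{1+\delta},\qquad Q_2^2\geq6\delta(4-2\delta)^2>10.$$
For $\delta\leq1$ we get $Q_1^2>21$ and $Q_1\cdot C\geq3$. For $1\leq\delta\leq13/9$ we get $Q_1^2\geq54$ and $Q_1\cdot C\geq23/11>4/(1+\sqrt{46/54})$. So $\varphi_{m,X}$ is birational, a contradiction.

\medskip
\textbf{Case II} - $n=4$ and $m\geq r_3\geq27$.

There is no $(0.0935m)$-center of dimension at most $2$, because
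$$2(1+2\sqrt2)(1+0.0935m)<m.$$
There is a $0.003$-center $V$, which must therefore be a divisor. It satisfies $K_X^3\cdot V<70000/m^3$, since otherwise we could cut it down at an extra cost less than $0.092m$.

Suppose that two distinct conjugates of $V$ pass through $x$. Then the same holds at $y$. Let $\Sigma\subset X'$ be the reduced union of the strict transforms of two conjugates through $x$ and two through $y$. The divisor $0.012L-\Sigma$ is big. Its augmented base locus depends only on its numerical class, so it is defined over $\Bbbk$ and misses $x$ and $y$. Thus there is a divisor of cost $0.012$ which equals $\Sigma$ near $x$ and $y$. Multiplying it by the larger of the two lc thresholds and tie-breaking gives a $0.1$-center of dimension at most $2$, a contradiction.

Hence, by $(*)$, $V$ is a fiber of a rational fibration over a curve. Put $\delta=3.5\cdot10^{-8}/m^3$. Then $\delta\Vol(X)>8K_X^3\cdot V$, so $\delta L-F_1-F_2$ is big for any two fibers, by Siu's inequality. Again its augmented base locus contains no very general point, so the fibration is $\delta$-separated. By Lemma \ref{subadj}(1), $w=10^4m^4\Vol(F)<7.1\cdot10^8m$. Therefore
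$$\frac m{m-1}\,\delta\,w(4+\log_4w)<\frac{25(19+\log_4m)}{m(m-1)}<1,$$
contrary to Corollary \ref{crit}.
\end{proof}

The following example proves Theorem \ref{order}(2). Its weights are modeled on the Sylvester simplices of Zaks--Perles--Wills \cite{ZPW82}.

\begin{exmp}\label{ex}
Let $n\geq m\geq2$ and $j=n-m+1$. Define $s_1=2$ and $s_{i+1}=s_1\cdots s_i+1$, and put $d=s_1\cdots s_j$. Then $\sum_{i\leq j}1/s_i=1-1/d$ and $d\geq2^{2^{j-1}}$. Take the weights
$$(a_0,\dots,a_n)=(1,1,d/s_1,\dots,d/s_j,d,\dots,d),$$
with $m-2$ copies of $d$. They satisfy $a_1+\dots+a_n=(m-1)d$. Let
$$X=\Big\{y^2=x_0x_1\sum_{i=0}^nx_i^{2md/a_i}\Big\}\subset\bP(a_0,\dots,a_n,md+1).$$
The punctured affine cone is a double cover branched along a normal crossing divisor, so it is klt. The action of $\bC^*$ on it is free in codimension one. Hence $X$ is klt and $K_X=\OO_X(d)$. This sheaf is invertible because every $a_i$ divides $d$. So $X$ is a canonical model, and
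$$\Vol(X)=\frac{2d^n}{a_0\cdots a_n}=2d^2>2^{2^{n-m+1}}.$$
Sections of $mK_X$ do not involve $y$. Their ratios generate the field of the functions $u_i=x_i/x_0^{a_i}$. Thus $\varphi_{m,X}$ is birationally the quotient by the involution $\iota:y\mapsto-y$.

Now let $F$ be a very general fiber of any rational fibration, of dimension $k<n$. We show that $\varphi_{m,F}$ is birational. This is clear unless $\iota$ preserves the fibers, so assume that it does. It suffices to find two $m$-canonical forms on $F$ whose ratio is anti-invariant.

The section $x_0^d$ of $K_X$ induces an anti-invariant holomorphic $k$-form $\beta$ on $F$. We have $\dv\beta\geq H$, where $H$ is the pull-back of the Cartier divisor $\dv x_0^d$. Choose $I\subset\{1,\dots,n\}$ with $|I|=k$ such that the invariant form $\theta=\bigwedge_{i\in I}du_i$ is nonzero on $F$.

Let $E\subset F$ be a prime divisor and $h=\ord_EH$. Then $\ord_Eu_i\geq-a_ih/d$. If $h=0$, the form $\theta$ is regular along $E$. If $h>0$, then, because $k<n$,
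$$\ord_E\theta\geq-\frac hd\sum_{i\in I}a_i-1>-(m-1)h-1.$$
In both cases $\ord_E\theta\geq-(m-1)h$. So $\theta\beta^{m-1}$ is a holomorphic $m$-canonical form, and its ratio to $\beta^m$ is anti-invariant.
\end{exmp}

The only obstacle to proving Theorem \ref{main}(3) for all large $n$ by our method is that the sequence $r_k$ might grow very slowly over long stretches. If there is a constant $c$ with $r_{k+c}\geq r_k^2$ for all large $k$, then \eqref{window} applies with $n-l$ bounded, and gives $N_n\leq r_{n-1}^{O(1)-n}$.

\begin{op}\label{problem}
Does $N_n$ tend to $0$ as $n\to\infty$? Is $N_n\leq2$ for every $n\geq2$?
\end{op}

\begin{thebibliography}{99}

\bibitem{Amb04} F.~Ambro, {\it Shokurov's boundary property}, J. Differential Geom. {\bf 67} (2004), 229--255.

\bibitem{AI20} F.~Ambro, A.~Ito, {\it Successive minima of line bundles}, Adv. Math. {\bf 365} (2020), 107045.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan, {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

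\bibitem{Bom73} E.~Bombieri, {\it Canonical models of surfaces of general type}, Publ. Math. IHES {\bf 42} (1973), 171--219.

\bibitem{CCCJ} J.-J.~Chen, J.~A.~Chen, M.~Chen, Z.~Jiang, {\it On quint-canonical birationality of irregular threefolds}, Proc. London Math. Soc. {\bf 122} (2021), 234--258.

\bibitem{Che12} M.~Chen, {\it On an efficient induction step with $\mathrm{Nklt}(X,D)$ -- notes to Todorov}, Comm. Anal. Geom. {\bf 20} (2012), 765--779.

\bibitem{CD25} M.~Chen, S.~Ding, {\it On minimal $3$-folds with $K^3\geq86$}, arXiv:2510.04029.

\bibitem{CJ17} M.~Chen, Z.~Jiang, {\it A reduction of canonical stability index of $4$ and $5$ dimensional projective varieties with large volume}, Ann. Inst. Fourier {\bf 67} (2017), 2043--2082.

\bibitem{CL24} M.~Chen, H.~Liu, {\it A lifting principle for canonical stability indices of varieties of general type}, J. Reine Angew. Math. {\bf 816} (2024), 19--45.

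\bibitem{EKL95} L.~Ein, O.~K\"uchle, R.~Lazarsfeld, {\it Local positivity of ample line bundles}, J. Differential Geom. {\bf 42} (1995), 193--219.

\bibitem{ETW23} L.~Esser, B.~Totaro, C.~Wang, {\it Varieties of general type with doubly exponential asymptotics}, Trans. Amer. Math. Soc. Ser. B {\bf 10} (2023), 288--309.

\bibitem{FM00} O.~Fujino, S.~Mori, {\it A canonical bundle formula}, J. Differential Geom. {\bf 56} (2000), 167--188.

\bibitem{HM06} C.~D.~Hacon, J.~McKernan, {\it Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. {\bf 166} (2006), 1--25.

\bibitem{HMX13} C.~D.~Hacon, J.~McKernan, C.~Xu, {\it On the birational automorphisms of varieties of general type}, Ann. of Math. {\bf 177} (2013), 1077--1111.

\bibitem{Hel97} S.~Helmke, {\it On Fujita's conjecture}, Duke Math. J. {\bf 88} (1997), 201--216.

\bibitem{HK03} J.-M.~Hwang, J.~Keum, {\it Seshadri-exceptional foliations}, Math. Ann. {\bf 325} (2003), 287--297.

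\bibitem{IF00} A.~R.~Iano-Fletcher, {\it Working with weighted complete intersections}, London Math. Soc. Lecture Note Ser. {\bf 281}, Cambridge Univ. Press, 2000, 101--173.

\bibitem{JM08} S.-Y.~Jow, E.~Miller, {\it Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. {\bf 15} (2008), 359--373.

\bibitem{Kaw98} Y.~Kawamata, {\it Subadjunction of log canonical divisors, II}, Amer. J. Math. {\bf 120} (1998), 893--899.

\bibitem{Kol86} J.~Koll\'ar, {\it Higher direct images of dualizing sheaves, II}, Ann. of Math. {\bf 124} (1986), 171--202.

\bibitem{Kol95} J.~Koll\'ar, {\it Shafarevich Maps and Automorphic Forms}, Princeton Univ. Press, 1995.

\bibitem{Kol97} J.~Koll\'ar, {\it Singularities of pairs}, Proc. Sympos. Pure Math. {\bf 62}, Part 1, Amer. Math. Soc., 1997, 221--287.

\bibitem{Lac} J.~Lacini, {\it Boundedness of fibers for pluricanonical maps of varieties of general type}, arXiv:2006.05625.

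\bibitem{Lan01} A.~Langer, {\it Adjoint linear systems on normal log surfaces}, Compos. Math. {\bf 129} (2001), 47--66.

\bibitem{Laz04} R.~Lazarsfeld, {\it Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem{Mas99} V.~Ma\c sek, {\it Very ampleness of adjoint linear systems on smooth surfaces with boundary}, Nagoya Math. J. {\bf 153} (1999), 1--29.

\bibitem{Rei88} I.~Reider, {\it Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. {\bf 127} (1988), 309--316.

\bibitem{Tak06} S.~Takayama, {\it Pluricanonical systems on algebraic varieties of general type}, Invent. Math. {\bf 165} (2006), 551--587.

\bibitem{Tod07} G.~T.~Todorov, {\it Pluricanonical maps for threefolds of general type}, Ann. Inst. Fourier {\bf 57} (2007), 1315--1330.

\bibitem{Tsu06} H.~Tsuji, {\it Pluricanonical systems of projective varieties of general type, I}, Osaka J. Math. {\bf 43} (2006), 967--995.

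\bibitem{Wan25} P.~Wang, {\it On pluricanonical boundedness of varieties of general type}, arXiv:2508.21459.

\bibitem{ZPW82} J.~Zaks, M.~A.~Perles, J.~M.~Wills, {\it On lattice polytopes having interior lattice points}, Elem. Math. {\bf 37} (1982), 44--46.

\end{thebibliography}
\end{document}
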